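\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ent}{\operatorname{Ent}}
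\newcommand{\uQ}{\overline{Q}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\umdim}{\overline{\mathrm{mdim}}}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}}

\begin{document}

\title[Sharp variational principles for dynamical quantization]{Sharp variational principles for dynamical quantization numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho and Pessil proved that the metric mean dimension is the maximum of the mean quantization dimensions of the invariant measures. We replace this statement about leading orders by exact ones, valid for every continuous map of a compact metric space. We compute the dynamical quantization numbers of an arbitrary invariant measure from its ergodic decomposition, at all but countably many scales, and identify their supremum with a topological quantity at the same scale. We then give a necessary and sufficient condition on a loss of scale for every system to have a single measure that follows this supremum, up to that loss, at all small scales. The condition is an integral test for the Wasserstein distances and a series test for the L\'evy--Prokhorov distance. Finally, we characterize the measures of maximal upper mean quantization dimension and describe all the ways in which this dimension can depend on the Wasserstein exponent on the Hilbert cube.
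\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T\colon X\to X$ is a continuous map of a nonempty compact metric space $(X,d)$. We write $\cP_T(X)$ for the set of invariant Borel probability measures and $\cE_T(X)$ for the set of ergodic ones. The ergodic decomposition of $\mu\in\cP_T(X)$ is a probability measure $\tau_\mu$ on $\cE_T(X)$.

When the topological entropy is infinite, the complexity of $T$ is described by the growth of the entropy $h_\ep$ at scale $\ep$. The upper and lower limits of $h_\ep/\log(1/\ep)$ are the metric mean dimensions $\umdim_M(X,d,T)$ and $\lmdim_M(X,d,T)$ of E.~Lindenstrauss and B.~Weiss \cite{LW}. Starting with the work of E.~Lindenstrauss and M.~Tsukamoto \cite{LT} on rate distortion, formulas of the type
\begin{equation}\label{eq:LT}
\umdim_M(X,d,T)=\limsup_{\ep\to0^+}\frac{\sup_{\mu}F(\mu,\ep)}{\log(1/\ep)}
\end{equation}
have been found for many measure-theoretic entropies $F$ at scale $\ep$. See Y.~Gutman and A.~\'Spiewak \cite{GS}, R.~Shi \cite{Shi22,Shi26}, and R.~Yang, E.~Chen and X.~Zhou \cite{YCZ}. In \eqref{eq:LT} the measure may change with the scale, and sometimes it has to.

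\begin{example}[{\cite[Section VIII]{LT}}]\label{ex:LT}
The shift on $(\{0\}\cup\{1/n: n\ge1\})^\ZZ$, with the metric $d(x,y)=\sum_j2^{-|j|}|x_j-y_j|$, has metric mean dimension $1/2$. All its invariant measures have rate distortion dimension zero.
\end{example}

M.~Carvalho and G.~Pessil \cite[Theorem A]{CP} found that the dynamical quantization numbers of P.~Berger and J.~Bochi \cite{BB} behave better. Let $T$ be a homeomorphism and let $D$ be a Wasserstein distance or the L\'evy--Prokhorov distance. They proved that these numbers satisfy \eqref{eq:LT}, that for ergodic measures they define the same dimension as Katok's entropy, and that
\begin{equation}\label{eq:CP}
\umdim_M(X,d,T)=\max_{\mu\in\cP_T(X)}\umdim_Q(\mu,D),
\end{equation}
where $\umdim_Q$ is the upper mean quantization dimension. The same holds for the lower dimensions. M.~Carvalho and F.~Rodrigues \cite[Corollary 4.2]{CR} then adapted \eqref{eq:CP} to the dynamical metric order.

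These results concern only leading orders as $\ep\to0$. They do not give the quantization numbers of non-ergodic measures, although in general only such measures attain the maximum in \eqref{eq:CP}. Nor do they tell how close one measure can stay to the topological entropy at all small scales, or which measures are maximizing. We answer these three questions.

\section{Main results}

We first recall the quantities in \eqref{eq:CP}, and then introduce the two sides of our variational principles. Standard notation is collected in Section~\ref{se:def}.

\subsection{Dynamical quantization}

From now on $D\in\{W_p:1\le p<\infty\}\cup\{LP\}$, and $D_n$ is the corresponding distance between probability measures on $(X,d_n)$, where $d_n$ is the Bowen metric. Let $Q_{\mu,D_n}(\ep)$ be the least cardinality of the support of a probability measure $\mu'$ with $D_n(\mu,\mu')<\ep$. Following \cite{BB,CP}, put
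\[
\uQ_\mu(D,\ep)=\limsup_{n\to\infty}\frac1n\log Q_{\mu,D_n}(\ep),\qquad
\lQ_\mu(D,\ep)=\liminf_{n\to\infty}\frac1n\log Q_{\mu,D_n}(\ep).
\]
The upper and lower limits of $\uQ_\mu(D,\ep)/\log(1/\ep)$ as $\ep\to0^+$ are the mean quantization dimensions $\umdim_Q(\mu,D)$ and $\lmdim_Q(\mu,D)$.

For a bounded measurable function $f\ge0$ on a probability space $(\Omega,\rho)$, let
\[
\|f\|_{W_p,\rho}=\Big(\int f^p\,d\rho\Big)^{1/p},\qquad
\|f\|_{LP,\rho}=\min\{t\ge0:\rho(f>t)\le t\}.
\]

\begin{definition}
Let $\overline h^K_\nu(\ep,1/2)$ be the upper Katok entropy of $\nu\in\cE_T(X)$ at scale $\ep$. For $\ep\ge0$ and $R\ge0$, set
\[
K_\nu(\ep)=\sup_{\ep'>\ep}\overline h^K_\nu(\ep',1/2),\qquad
\Delta_R(\nu)=\min\{\ep\ge0:K_\nu(\ep)\le R\}.
\]
We call $\Delta_R(\nu)$ the \emph{distortion of $\nu$ at rate $R$}. For $\mu\in\cP_T(X)$ and $\ep>0$, set
\[
q_\mu(D,\ep)=\min\{R\ge0:\|\Delta_R\|_{D,\tau_\mu}\le\ep\}.
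\]
\end{definition}

Thus $q_\mu(W_p,\ep)$ is the least $R$ with $\int\Delta_R^p\,d\tau_\mu\le\ep^p$, and $q_\mu(LP,\ep)$ is the least $R$ with $\tau_\mu\{\nu:K_\nu(\ep)>R\}\le\ep$.

\subsection{Sharp variational principles}

On the topological side we use spanning sets whose elements are orbits with few jumps.

\begin{definition}
A string $y=(y_0,\dots,y_{n-1})\in X^n$ has a \emph{break} at $j\le n-2$ if $y_{j+1}\ne Ty_j$. It \emph{$\ep$-shadows} $x\in X$ if $d(T^jx,y_j)\le\ep$ for all $0\le j<n$. For $Z\subset X$, let $\cB(Z,n,\ep,\eta)$ be the least number of strings with at most $\eta n$ breaks needed to $\ep$-shadow all points of $Z$. Define
\[
h^*(\ep)=\sup_{\eta>0}\,\limsup_{n\to\infty}\frac1n\log\cB(X,n,\ep+\eta,\eta).
\]
\end{definition}

The function $h^*$ is non-increasing. It computes the metric mean dimensions, because
\begin{equation}\label{eq:compare}
h_{2\ep'}\le h^*(\ep)\le h_\ep\qquad\text{whenever }0<\ep<\ep'
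\end{equation}
(see Subsection~\ref{sse:bowen}). A measure that serves all scales at once has to be observed at a slightly finer scale, and the next definition says how much finer.

\begin{definition}
A \emph{loss function} is a continuous strictly increasing function $\psi$ on an interval $(0,t_0]$, $t_0<1$, with $0<\psi(t)<t$. It is \emph{$D$-admissible} if
\[
\int_0^{t_0}\Big(\frac{\psi(t)}t\Big)^p\frac{dt}t<\infty\quad\text{when }D=W_p,
\qquad\qquad
\sum_{k\ge0}\psi^k(t_0)<\infty\quad\text{when }D=LP.
\]
Here $\psi^k$ is the $k$th iterate of $\psi$.
\end{definition}

For example, $t\log^{-a}(1/t)$ is $W_p$-admissible exactly when $a>1/p$. Comparison of the series with $\int_0 dt/(t\log^a(1/t))$ shows that $t-t^2\log^a(1/t)$ is $LP$-admissible exactly when $a>1$. A linear loss $ct$, $0<c<1$, is $LP$-admissible and is not $W_p$-admissible.

\begin{maintheorem}\label{thm:A}
Let $T$ be a continuous map of a compact metric space $(X,d)$, and let $D\in\{W_p:1\le p<\infty\}\cup\{LP\}$.
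\begin{itemize}
\item[$(a)$] \emph{[Ergodic decomposition]} For all $\mu\in\cP_T(X)$ and $0<\ep<1$,
\[
q_\mu(D,\ep)\le\lQ_\mu(D,\ep)\le\uQ_\mu(D,\ep)\le\lim_{\ep'\uparrow\ep}q_\mu(D,\ep').
\]
In particular $\frac1n\log Q_{\mu,D_n}(\ep)$ converges to $q_\mu(D,\ep)$ for all but countably many $\ep$. If $\mu$ is ergodic, then $q_\mu(D,\ep)=K_\mu(\ep)$.
\smallskip
\item[$(b)$] \emph{[Variational principle at one scale]} For every $0<\ep<1$,
\[
h^*(\ep)=\sup_{\mu\in\cE_T(X)}q_\mu(D,\ep)=\sup_{\mu\in\cP_T(X)}q_\mu(D,\ep).
\]
\item[$(c)$] \emph{[Variational principle at all scales]} Let $\psi$ be a $D$-admissible loss function. For every non-increasing real function $g$ with $g<h^*$ near $0$, there is $\mu\in\cP_T(X)$ such that
\begin{equation}\label{eq:all}
\lQ_\mu(D,\psi(\ep))\ge g(\ep)\qquad\text{for all sufficiently small }\ep>0.
\end{equation}
\item[$(d)$] \emph{[Optimality]} Let $H\colon(0,1]\to(0,\infty)$ be continuous and strictly decreasing. There is a homeomorphism of a compact metric space $X_H$, with $h^*=H$ on $(0,1)$, for which the conclusion of $(c)$ fails for every loss function that is not $D$-admissible. It fails even with $\uQ_\mu$ in place of $\lQ_\mu$. When $D=W_p$, it fails in the same way for the shift of Example~\ref{ex:LT}.
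\end{itemize}
\end{maintheorem}

The choice $\psi(t)=t\log^{-2}(1/t)$ and $g=h^*-1$ gives back \eqref{eq:CP} and its lower version, without invertibility. As in \cite[Theorem 3.9]{BB} and \cite[Theorem B]{CP}, the measure in $(c)$ is a series of measures that are nearly optimal at individual scales. The exact formula in $(a)$ is what allows us to find the best weights and to prove that no other measure does better.

The exceptional scales in $(a)$ do occur (Example~\ref{ex:nolimit}). In $(b)$ the suprema need not be attained, and breaks cannot be forbidden (Example~\ref{ex:breaks}). The next corollary expresses $(c)$ and $(d)$ in terms of additive errors.

\begin{corollary}\label{cor:add}
\leavevmode
\begin{itemize}
\item[$(a)$] Suppose that $h_\ep=m\log(1/\ep)+O(1)$ with $0<m<\infty$. For every $a>1/p$ there is $\mu\in\cP_T(X)$ with
\[
\lQ_\mu(W_p,\ep)\ge h_\ep-am\log\log(1/\ep)-O(1)\qquad\text{as }\ep\to0^+.
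\]
In Example~\ref{ex:LT}, where $m=1/2$, no invariant measure satisfies this with $a=1/p$.
\item[$(b)$] Let $H$ be as in Theorem~\ref{thm:A}$(d)$ and unbounded. If $\int_0^1H<\infty$, then every system with $h^*=H$ has an invariant measure $\mu$ with
\[
\lim_{\ep\to0^+}\big(h^*(\ep)-\lQ_\mu(LP,\ep)\big)=0.
\]
If $\int_0^1H=\infty$, then this difference has upper limit $+\infty$ for every invariant measure on $X_H$.
\end{itemize}
\end{corollary}

\subsection{Main property}

Theorem~\ref{thm:A} rests on the fact that one family of finite sets quantizes all invariant measures optimally, point by point. A \emph{codebook sequence} is a sequence $(C_n)_{n\ge1}$ of finite nonempty subsets of $X$. Its \emph{rate} is $\limsup_n\frac1n\log\#C_n$. Let $\nu_x$ be the limit of $\frac1n\sum_{j<n}\delta_{T^jx}$. For $\mu\in\cP_T(X)$, this limit exists and is ergodic at $\mu$-almost every $x$, and its law is $\tau_\mu$.

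\begin{maintheorem}\label{thm:B}
There are points $c_{n,i}\in X$, $n,i\ge1$, such that the following holds for every $\mu\in\cP_T(X)$ and $R\ge0$.
\begin{itemize}
\item[$(a)$] If $R'>R$ and $C_n(R')=\{c_{n,i}:1\le i\le e^{nR'}\}$, then
\[
\limsup_{n\to\infty}d_n(x,C_n(R'))\le\Delta_R(\nu_x)\qquad\text{for $\mu$-almost every }x.
\]
\item[$(b)$] If $(C_n)$ is any codebook sequence of rate at most $R$, then
\[
\liminf_{n\to\infty}d_n(x,C_n)\ge\Delta_R(\nu_x)\qquad\text{for $\mu$-almost every }x.
\]
\end{itemize}
\end{maintheorem}

These statements are modelled on information theory. For time-averaged distortion and unconstrained codewords, the counterpart of Theorem~\ref{thm:A}$(a)$ is due to R.~Gray and L.~Davisson \cite{GD}. Almost sure coding theorems and their converses are due to D.~Ornstein and P.~Shields \cite{OS} and J.~Kieffer \cite{Ki}. Our setting differs in two respects: the Bowen metric tolerates no exceptional times, and codewords must be orbit segments of $T$. So codewords cannot be concatenated. Replacing a concatenation by a nearby true orbit doubles the radius, as happens in \cite{Shi26}. Proposition~\ref{prop:greedy} returns from broken orbits to true ones without any loss.

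\subsection{Mean quantization dimension and maximizing measures}

For $\mu\in\cP_T(X)$ and $s>0$, let
\[
I_\mu(s)=\liminf_{\ep\to0^+}\frac{\log\tau_\mu\{\nu:K_\nu(\ep)>s\log(1/\ep)\}}{\log\ep}\in[0,\infty].
\]
This exponent measures how rare the ergodic components are that look more than $s$-dimensional at scale $\ep$. It is non-decreasing in $s$. We use the conventions $\log0=-\infty$ and $1/\infty=0$.

\begin{maintheorem}\label{thm:C}
Let $\mu\in\cP_T(X)$ and $m=\umdim_M(X,d,T)$.
\begin{itemize}
\item[$(a)$] The numbers $\umdim_Q(\mu,D)$ and $\lmdim_Q(\mu,D)$ are the upper and lower limits of $R/(-\log\|\Delta_R\|_{D,\tau_\mu})$ as $R\to\infty$. Moreover,
\begin{equation}\label{eq:dim}
\umdim_Q(\mu,W_p)=\sup_{s>0}\frac{ps}{p+I_\mu(s)}.
\end{equation}
\item[$(b)$] The condition $\umdim_Q(\mu,W_p)=m$ does not depend on $p$. If $m<\infty$, it holds if and only if $I_\mu(s)=0$ for all $0<s<m$.
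\item[$(c)$] Consider the shift on $[0,1]^\ZZ$ with the metric $\sum_j2^{-|j|}|x_j-y_j|$. A function $f$ on $[1,\infty)$ has the form $f(p)=\umdim_Q(\mu,W_p)$ for some invariant $\mu$ if and only if either $f\equiv0$, or $f$ is non-decreasing with values in $(0,1]$ and $p/f(p)$ is concave.
\end{itemize}
\end{maintheorem}

So the independence of $D$, proved in \cite{CP} for ergodic measures, does not extend to all invariant measures. Formulas for the quantization dimensions of a measure in the absence of dynamics, in terms of masses of cubes or balls, are given in \cite{KNZ,Ke}.

\subsection{Organization of the paper}

Section~\ref{se:def} fixes notation and Section~\ref{se:pack} contains the combinatorial tools. Theorems~\ref{thm:B}, \ref{thm:A} and \ref{thm:C} are proved, in this order, in Sections~\ref{se:B}, \ref{se:A} and \ref{se:C}.

\section{Basic definitions}\label{se:def}

\subsection{Bowen metrics}\label{sse:bowen}

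Let $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$. Let $S(n,\ep)$ be the largest cardinality of a set whose distinct points satisfy $d_n(x,y)>\ep$, and put
\[
h_\ep=\limsup_{n\to\infty}\frac1n\log S(n,\ep)<\infty.
\]
Every point is within $d_n$-distance $\ep$ of a set of this kind of maximal cardinality. The orbit segments of its elements have no breaks, so $h^*(\ep)\le h_\ep$. Two points that are $\ep'$-shadowed by the same string are at $d_n$-distance at most $2\ep'$, so $S(n,2\ep')\le\cB(X,n,\ep',\ep'-\ep)$. This proves \eqref{eq:compare}.

\subsection{Katok entropy and distortion}

Let $\cN_\nu(n,\ep)$ be the least number of open $d_n$-balls of radius $\ep$ whose union has $\nu$-measure greater than $1/2$. The upper Katok entropy \cite{Ka} is
\[
\overline h^K_\nu(\ep,1/2)=\limsup_{n\to\infty}\frac1n\log\cN_\nu(n,\ep).
\]
The function $K_\nu$ is non-increasing and right-continuous. It vanishes for $\ep\ge\diam X$, and $K_\nu(\ep)\le h_\ep$ for $\ep>0$. Hence $\Delta_R(\nu)$ is well defined, is at most $\diam X$, and satisfies
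\begin{equation}\label{eq:inv1}
\Delta_R(\nu)\le\ep\iff K_\nu(\ep)\le R.
\end{equation}
It follows that $\Delta_R(\nu)$ is non-increasing and right-continuous in $R$, and that it tends to $0$ uniformly in $\nu$ as $R\to\infty$. The sets $\{\nu:\cN_\nu(n,\ep)\le k\}$ are weak$^*$ open, so $K_\nu(\ep)$ and $\Delta_R(\nu)$ are Borel functions of $\nu$.

\subsection{The distances $W_p$ and $LP$}

The distance $W_p(\mu,\mu')$ is the infimum of the $L^p$ norm of $d(x,y)$ over the couplings of $\mu$ and $\mu'$. The distance $LP(\mu,\mu')$ is the infimum of the $t>0$ such that $\mu(E)\le\mu'(E^t)+t$ and $\mu'(E)\le\mu(E^t)+t$ for all Borel sets $E$, where $E^t$ is the $t$-neighbourhood of $E$.

The quantity $\|f\|_{D,\rho}$ is monotone in $f$ and depends only on the law of $f$. It is continuous under bounded almost everywhere convergence. (For $D=LP$ it is the Ky Fan distance from $f$ to $0$, and that distance metrizes convergence in probability.) Therefore $R\mapsto\|\Delta_R\|_{D,\tau_\mu}$ is non-increasing, right-continuous, and tends to $0$. So $q_\mu(D,\ep)$ is well defined, and
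\begin{equation}\label{eq:inv2}
q_\mu(D,\ep)\le R\iff\|\Delta_R\|_{D,\tau_\mu}\le\ep.
\end{equation}

The next lemma is a form of \cite[Propositions 3.2 and 3.3]{BB}.

\begin{lemma}\label{le:Q}
$Q_{\mu,D_n}(\ep)$ is the least cardinality of a nonempty set $C\subset X$ such that $\|d_n(\cdot,C)\|_{D,\mu}<\ep$.
\end{lemma}

\begin{proof}
Fix a finite nonempty set $C$ and put $f=d_n(\cdot,C)$. A Borel nearest-point map $X\to C$ moves each $x$ by $f(x)$. So it sends $\mu$ to a measure at $D_n$-distance at most $\|f\|_{D,\mu}$ from $\mu$. Conversely, let $\mu'(C)=1$. Every coupling of $\mu$ and $\mu'$ satisfies $d_n(x,y)\ge f(x)$ almost surely. Also, $LP_n(\mu,\mu')<t$ implies $1=\mu'(C)\le\mu(f\le t)+t$. In both cases $D_n(\mu,\mu')\ge\|f\|_{D,\mu}$.
\end{proof}

\subsection{Names}

Let $P$ be a finite Borel partition of $X$, regarded as an alphabet. The \emph{name} $P_n(x)$ is the word formed by the atoms that contain $x,Tx,\dots,T^{n-1}x$. Write $h_\nu(P)$ for the entropy of $\nu$ with respect to $P$. For ergodic $\nu$, the Shannon--McMillan--Breiman theorem \cite{Sh} says that $-\frac1n\log\nu\{z:P_n(z)=P_n(x)\}\to h_\nu(P)$ almost everywhere. Hence, given $\gamma>0$, for all large $N$ and all Borel sets $Z$,
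\begin{equation}\label{eq:SM}
\nu(Z)\ge1/4\quad\Longrightarrow\quad\#P_N(Z)>e^{N(h_\nu(P)-\gamma)}.
\end{equation}

We also need a standard device of universal coding, a mixture of Markov measures (compare \cite{Ry}). We identify words with cylinders.

\begin{lemma}\label{le:univ}
There is a probability measure $\lambda$ on $P^\NN$ such that, for every $\nu\in\cE_T(X)$,
\[
\limsup_{n\to\infty}-\frac1n\log\lambda(P_n(x))\le h_\nu(P)\qquad\text{for $\nu$-almost every }x.
\]
\end{lemma}

\begin{proof}
Consider all $k\ge1$ and all transition probabilities $\pi(a|u)$, from words $u$ of length $k$ to letters $a$, whose entries are positive rationals. Let $\lambda_\pi$ be the associated $k$-step Markov measure with uniform initial distribution. Let $\lambda$ be a convex combination of these countably many measures with positive coefficients. By Birkhoff's theorem, almost everywhere,
\[
-\frac1n\log\lambda_\pi(P_n(x))\longrightarrow-\sum_{u,a}\nu\{z:P_{k+1}(z)=ua\}\log\pi(a|u).
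\]
Each of these limits bounds the upper limit in the statement. For fixed $k$, their infimum is the conditional entropy of a letter given the $k$ preceding ones. This tends to $h_\nu(P)$ as $k\to\infty$.
\end{proof}

\section{Packings and broken orbits}\label{se:pack}

The method of this section is the packing method of D.~Ornstein and B.~Weiss \cite{OW}; see also \cite{Sh}. It was applied to covers by U.~Shapira \cite{Sha} and to Bowen balls by Shi \cite{Shi26}.

\subsection{Packings}

Let $(A_n)_{n\ge1}$ be Borel subsets of $X$, let $0<\eta<1/2$, and let $L,M$ be integers with $1/\eta\le L\le M$. An \emph{$(\eta,L,M)$-packing for $x$ at time $N$} is a family of disjoint integer intervals $[i,i+n)\subset[0,N)$ such that
\begin{itemize}
\item each interval satisfies $L\le n\le M$ and $T^ix\in A_n$;
\item at most $\eta N$ integers of $[0,N)$ are left uncovered.
\end{itemize}
A packing has at most $\eta N$ intervals. A family of disjoint intervals is determined by the set of their first elements and the set of their last elements. Hence
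\begin{equation}\label{eq:count}
\#\{\text{families of at most $\eta N$ disjoint intervals in }[0,N)\}\le e^{2N\kappa(\eta)},
\end{equation}
where $\kappa(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$.

\begin{lemma}\label{le:pack}
Fix $\eta$ and $L$, and let $E$ be the set of points that lie in infinitely many $A_n$.
\begin{itemize}
\item[$(a)$] If $\nu$ is ergodic and $\nu(E)>0$, there is $M$ such that $\nu$-almost every point has an $(\eta,L,M)$-packing at all large times.
\item[$(b)$] If the $A_n$ are open and $\mu(E)=1$ for all $\mu\in\cP_T(X)$, there are $M$ and $N_0$ such that every point has an $(\eta,L,M)$-packing at all times $N\ge N_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We are free to increase $L$. Put $G_M=\bigcup_{n=L}^MA_n$, so that $E\subset\bigcup_MG_M$. Given $x$ and $N$, scan $[0,N)$ starting from $i=0$. If $i\le N-M$ and $T^ix\in G_M$, select an interval $[i,i+n)$ with $L\le n\le M$ and $T^ix\in A_n$, and move to $i+n$. Otherwise move to $i+1$. In the end, every $i\le N-M$ with $T^ix\in G_M$ is covered.

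$(a)$ By ergodicity there is $J$ with $\nu(\bigcup_{0\le j<J}T^{-j}E)>1-\eta/3$. Increase $L$ so that $L\ge3J/\eta$. Then choose $M$ such that $G=\bigcup_{0\le j<J}T^{-j}G_M$ has measure greater than $1-\eta/3$.

Suppose that $i\le N-M-J$ is uncovered and $T^ix\in G$. Then some $i+j$ with $j<J$ is covered, so a selected interval starts in $(i,i+J)$. There are therefore at most $JN/L\le\eta N/3$ such integers $i$. For almost every $x$ and all large $N$, at most $\eta N/3$ integers $i<N$ satisfy $T^ix\notin G$. Finally, $M+J\le\eta N/3$ for large $N$.

$(b)$ The sets $\{\mu:\mu(G_M)>1-\eta/2\}$ form an increasing open cover of the compact space $\cP_T(X)$. Fix $M$ for which this set is all of $\cP_T(X)$. For large $N$, every orbit segment of length $N$ spends at most $\eta N/2$ times outside $G_M$. Otherwise a limit of empirical measures would be an invariant measure giving mass at least $\eta/2$ to the closed set $X\setminus G_M$. So the scan leaves at most $\eta N/2+M$ integers uncovered, which is at most $\eta N$ for large $N$.
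\end{proof}

\subsection{From codebooks to broken orbits}

\begin{definition}
Let $\ep,R>0$. A measure $\nu\in\cE_T(X)$ is \emph{$(\ep,R)$-codable} if, for every $\eta>0$, there are arbitrarily large $N$ and Borel sets $Z$ with $\nu(Z)>1/2$ and $\cB(Z,N,\ep,\eta)\le e^{NR}$.
\end{definition}

\begin{lemma}\label{le:concat}
Let $(C_n)$ be a codebook sequence of rate less than $R$. Let $\ep>0$ and $E=\{x:\liminf_nd_n(x,C_n)<\ep\}$.
\begin{itemize}
\item[$(a)$] If $\nu$ is ergodic and $\nu(E)>0$, then $\nu$ is $(\ep,R)$-codable.
\item[$(b)$] If $\mu(E)=1$ for all $\mu\in\cP_T(X)$, then for every $\eta>0$ we have $\cB(X,N,\ep,\eta)\le e^{NR}$ for all large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $A_n=\{x:d_n(x,C_n)<\ep\}$ are open, and each point of $E$ lies in infinitely many of them. Fix a finite $\ep$-dense set $F\subset X$ and a number $R_0$ strictly between the rate of $(C_n)$ and $R$. Let $\eta$ be so small that $R_0+2\kappa(\eta)+\eta\log\#F\le R$. Choose $L\ge1/\eta$ with $\#C_n\le e^{nR_0}$ for $n\ge L$, and take $M$ from Lemma~\ref{le:pack}. Let $Z_N$ be the Borel set of points that have an $(\eta,L,M)$-packing at time $N$.

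Given $x\in Z_N$ and a packing for $x$, we build a string that $\ep$-shadows $x$. On each interval $[i,i+n)$ we write the orbit segment of a point $c\in C_n$ with $d_n(T^ix,c)<\ep$. At each uncovered $i$ we write a point of $F$ within $\ep$ of $T^ix$. This string has at most $2\eta N$ breaks. By \eqref{eq:count},
\[
\cB(Z_N,N,\ep,2\eta)\le e^{2N\kappa(\eta)}\,(\#F)^{\eta N}\,e^{NR_0}\le e^{NR}.
\]
In case $(a)$ we have $\nu(Z_N)\to1$, and in case $(b)$ we have $Z_N=X$ for large $N$. Since $\eta$ is arbitrarily small and $\cB$ is non-increasing in its last argument, both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{se:B}

\subsection{From broken orbits to codebooks}

We choose codewords greedily. If they missed a set of positive measure infinitely often, broken orbits would give a description of typical names that is shorter than the entropy allows.

\begin{proposition}\label{prop:greedy}
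There are points $c_{n,i}\in X$ such that the sets $C_n(R')=\{c_{n,i}:1\le i\le e^{nR'}\}$ have the following property. If $\nu\in\cE_T(X)$ is $(\ep,R)$-codable and $R'>R$, then $\limsup_nd_n(x,C_n(R'))\le\ep$ for $\nu$-almost every $x$.
\end{proposition}

\begin{proof}
\emph{Step 1: the greedy choice.} Fix a finite Borel partition $P$ and numbers $r,S>0$. Let $\lambda$ be given by Lemma~\ref{le:univ}. For $y\in X$, put
\[
V_n(y)=\{P_n(z):d_n(z,y)\le r\}.
\]
Choose points $z_1,z_2,\dots$ of $X$, for as long as possible, subject to
\[
\lambda\Big(V_n(z_k)\setminus\bigcup_{j<k}V_n(z_j)\Big)\ge e^{-nS}.
\]
The process stops with a possibly empty set $\Gamma_n$ of at most $e^{nS}$ points. Let $U_n$ be the set of words of length $n$ that belong to no $V_n(z)$ with $z\in\Gamma_n$. Then
\begin{gather}
\lambda(V_n(y)\cap U_n)<e^{-nS}\qquad\text{for all }y\in X,\label{eq:small}\\
P_n(x)\notin U_n\quad\Longrightarrow\quad d_n(x,\Gamma_n)\le r+\diam P.\label{eq:covered}
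\end{gather}
No invariant measure enters this construction.

\smallskip
\emph{Step 2: if $\nu$ is $(\ep,R)$-codable with $\ep\le r$ and $R<S$, then $\nu$-almost every $x$ satisfies $P_n(x)\notin U_n$ for all large $n$.}

Suppose not. Put $h=h_\nu(P)$, $\gamma=(S-R)/3$, $\alpha=h+\gamma-S$, and
\[
U_n'=\{w\in U_n:\lambda(w)\ge e^{-n(h+\gamma)}\},\qquad A_n=\{x:P_n(x)\in U_n'\}.
\]
By Lemma~\ref{le:univ}, the points that lie in infinitely many $A_n$ form a set of positive measure. By \eqref{eq:small},
\begin{equation}\label{eq:few}
\#(V_n(y)\cap U_n')\le e^{n\alpha}\qquad\text{for all }y\in X.
\end{equation}
For $y\in A_n$ the set on the left contains $P_n(y)$. Hence $\alpha\ge0$.

Choose $0<\eta<1/2$ with $2\kappa(\eta)+2\eta\log\#P\le\gamma$, and choose $L\ge1/\eta$. Take $M$ from Lemma~\ref{le:pack}$(a)$. Now apply codability with $\eta/M$ in place of $\eta$. For arbitrarily large $N$ we get a Borel set $Z$ with $\nu(Z)>1/2$ and a family $Y$ of at most $e^{NR}$ strings, each with at most $\eta N/M$ breaks, such that every point of $Z$ is $\ep$-shadowed by a member of $Y$. Let $Z'$ be the set of points of $Z$ that have an $(\eta,L,M)$-packing at time $N$. If $N$ is large, then $\nu(Z')\ge1/4$.

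For $x\in Z'$, choose a packing and a string $y\in Y$ that $\ep$-shadows $x$. Discard the intervals of the packing that contain a break of $y$. Their total length is at most $\eta N$, so the remaining intervals cover all but at most $2\eta N$ integers. On a remaining interval $[i,i+n)$, the string $y$ is the orbit segment of $y_i$. Thus $d_n(T^ix,y_i)\le r$, and
\[
P_n(T^ix)\in V_n(y_i)\cap U_n'.
\]
Given $y$ and the family of remaining intervals, \eqref{eq:few} leaves at most $(\#P)^{2\eta N}e^{N\alpha}$ possibilities for $P_N(x)$. Since $R+\alpha=h-2\gamma$, we obtain from \eqref{eq:count} that
\[
\#P_N(Z')\le e^{NR}\,e^{2N\kappa(\eta)}\,(\#P)^{2\eta N}\,e^{N\alpha}\le e^{N(h-\gamma)}.
\]
For large $N$ this contradicts \eqref{eq:SM}.

\smallskip
\emph{Step 3: merging the parameters.} Fix a sequence of finite Borel partitions whose diameters tend to $0$. Enumerate the triples $(P,r,S)$ with $P$ in this sequence and $r,S$ positive rationals. Let $\Gamma_n^{(k)}$ be the set given by Step~1 for the $k$th triple. Write each $i\ge1$ as $2^{k-1}(2j-1)$. Let $c_{n,i}$ be the $j$th point of $\Gamma_n^{(k)}$ if there is one, and an arbitrary point otherwise.

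Let $\nu$ be $(\ep,R)$-codable and $R'>R$. Suppose that the $k$th triple satisfies $r\ge\ep$ and $R<S<R'$. Then $\Gamma_n^{(k)}\subset C_n(R')$ as soon as $2^ke^{nS}\le e^{nR'}$. By Step~2 and \eqref{eq:covered},
\[
\limsup_{n\to\infty}d_n(x,C_n(R'))\le r+\diam P\qquad\text{almost everywhere.}
\]
The right-hand side can be made arbitrarily close to $\ep$.
\end{proof}

\begin{corollary}\label{cor:codable}
Let $\nu\in\cE_T(X)$ and $\ep,R\ge0$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $K_\nu(\ep)\le R$;
\item[$(ii)$] $\nu$ is $(\ep',R')$-codable for all $\ep'>\ep$ and $R'>R$;
\item[$(iii)$] for each $R'>R$, we have $\limsup_nd_n(x,C_n(R'))\le\ep$ for $\nu$-almost every $x$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume $(i)$ and let $\ep<\ep''<\ep'$. The centres of the balls counted by $\cN_\nu(n,\ep'')$ form a codebook sequence $(C_n)$ of rate at most $R$. The points with $d_n(x,C_n)<\ep''$ for infinitely many $n$ form a set of measure at least $1/2$. So Lemma~\ref{le:concat}$(a)$ gives $(ii)$.

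Proposition~\ref{prop:greedy} shows that $(ii)$ implies $(iii)$.

Assume $(iii)$ and let $\ep'>\ep$ and $R'>R$. The measure of $\{x:d_n(x,C_n(R'))<\ep'\}$ tends to $1$. Hence $\overline h^K_\nu(\ep',1/2)\le R'$, and $(i)$ follows.
\end{proof}

\subsection{End of the proof}

Both assertions of Theorem~\ref{thm:B} say that a certain Borel set, which does not depend on $\mu$, has full measure. So we may assume that $\mu=\nu$ is ergodic, and then $\nu_x=\nu$ almost everywhere.

Item $(a)$ is the implication $(i)\Rightarrow(iii)$ with $\ep=\Delta_R(\nu)$.

If $(b)$ fails, there is $0\le\ep<\Delta_R(\nu)$ such that $\liminf_nd_n(x,C_n)\le\ep$ on a set of positive measure. By Lemma~\ref{le:concat}$(a)$, condition $(ii)$ holds. Hence $K_\nu(\ep)\le R$, which contradicts \eqref{eq:inv1}. \qed

\section{Proof of Theorem~\ref{thm:A}}\label{se:A}

\subsection{Ergodic decomposition}

Write $f_R(x)=\Delta_R(\nu_x)$, so that $\|f_R\|_{D,\mu}=\|\Delta_R\|_{D,\tau_\mu}$.

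Let $0<\ep'<\ep$, $R=q_\mu(D,\ep')$ and $R'>R$. By Theorem~\ref{thm:B}$(a)$, the functions $\max\{d_n(\cdot,C_n(R')),f_R\}$ converge to $f_R$ almost everywhere. Therefore
\[
\limsup_{n\to\infty}\|d_n(\cdot,C_n(R'))\|_{D,\mu}\le\|f_R\|_{D,\mu}\le\ep'<\ep.
\]
By Lemma~\ref{le:Q}, $Q_{\mu,D_n}(\ep)\le e^{nR'}$ for large $n$. Thus $\uQ_\mu(D,\ep)\le q_\mu(D,\ep')$.

Now let $R=\lQ_\mu(D,\ep)$. Along some sequence $n_k\to\infty$ there are sets $C_{n_k}$ with $\frac1{n_k}\log\#C_{n_k}\to R$ and $\|d_{n_k}(\cdot,C_{n_k})\|_{D,\mu}<\ep$. Complete them with singletons to a codebook sequence of rate $R$. By Theorem~\ref{thm:B}$(b)$, the functions $\min\{d_n(\cdot,C_n),f_R\}$ converge to $f_R$ almost everywhere. Hence $\|f_R\|_{D,\mu}\le\ep$, that is, $q_\mu(D,\ep)\le R$.

The monotone function $q_\mu(D,\cdot)$ has at most countably many discontinuities. If $\mu$ is ergodic, then $\|\Delta_R\|_{D,\tau_\mu}$ equals $\Delta_R(\mu)$ for $D=W_p$ and $\min\{\Delta_R(\mu),1\}$ for $D=LP$. So $q_\mu(D,\ep)=K_\mu(\ep)$ for $\ep<1$, by \eqref{eq:inv1}. This proves $(a)$.

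By $(a)$ and \eqref{eq:inv2}, for $R\ge0$ and $0<\delta<1$ we have
\begin{align}
\|\Delta_R\|_{D,\tau_\mu}>\delta\quad&\Longrightarrow\quad\lQ_\mu(D,\delta)>R,\label{eq:suff}\\
\uQ_\mu(D,\delta)>R\quad&\Longrightarrow\quad\|\Delta_R\|_{D,\tau_\mu}\ge\delta.\label{eq:nec}
\end{align}

\subsection{The variational principle at one scale}

Let $\ep'>\ep$ and $R'>h^*(\ep)$. If $0<\eta<\ep'-\ep$, then for large $N$
\[
\cB(X,N,\ep',\eta)\le\cB(X,N,\ep+\eta,\eta)\le e^{NR'}.
\]
So every ergodic $\nu$ is $(\ep',R')$-codable, and Corollary~\ref{cor:codable} gives $K_\nu(\ep)\le h^*(\ep)$. In other words $\Delta_{h^*(\ep)}\le\ep$ on $\cE_T(X)$. Hence $q_\mu(D,\ep)\le h^*(\ep)$ for all $\mu\in\cP_T(X)$.

Conversely, let $R=\sup_{\nu\in\cE_T(X)}K_\nu(\ep)$, let $R<R'<R''$, and let $\eta>0$. By Theorem~\ref{thm:B}$(a)$, we have $\limsup_nd_n(x,C_n(R'))\le\ep$ almost everywhere for every invariant measure. Lemma~\ref{le:concat}$(b)$ gives $\cB(X,N,\ep+\eta,\eta)\le e^{NR''}$ for large $N$. So $h^*(\ep)\le R$, which proves $(b)$.

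\subsection{The variational principle at all scales}

Suppose that $\nu$ is ergodic, $\tau_\mu(\{\nu\})\ge w>0$, and $K_\nu(t)>R$, where $0<t<1$. We claim that
\begin{equation}\label{eq:atom}
\lQ_\mu(W_p,\delta)>R\ \text{ if }\ \delta\le w^{1/p}t,
\qquad\quad
\lQ_\mu(LP,\delta)>R\ \text{ if }\ \delta\le t<w.
\end{equation}
This is trivial for $R<0$. For $R\ge0$ we have $\Delta_R(\nu)>t$, and \eqref{eq:suff} applies.

For $k\ge1$, define scales and weights by
\[
\begin{aligned}
t_k&=2^{-k}t_0,&\quad w_k&=\big(\psi(t_{k-1})/t_k\big)^p&\qquad&\text{if }D=W_p,\\
t_k&=\psi^k(t_0),&\quad w_k&=2t_k&&\text{if }D=LP.
\end{aligned}
\]
In both cases $t_k\downarrow0$ and $\sum_kw_k<\infty$. For $W_p$ this follows from admissibility because $\psi(t)/t\ge w_k^{1/p}/4$ on $[t_{k-1},t_{k-2}]$.

Take $k_0$ so large that $\sum_{k\ge k_0}w_k<1$ and $g<h^*$ on $(0,t_{k_0-1}]$. By $(b)$, for $k\ge k_0$ there are ergodic measures $\nu_k$ with $K_{\nu_k}(t_k)>g(t_k)$. With any $\mu'\in\cP_T(X)$, put
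\[
\mu=\sum_{k\ge k_0}w_k\nu_k+\Big(1-\sum_{k\ge k_0}w_k\Big)\mu'.
\]
Let $t_k\le\ep\le t_{k-1}$ with $k\ge k_0$. Then $\psi(\ep)\le\psi(t_{k-1})$, which equals $w_k^{1/p}t_k$ in the first case and $t_k$ in the second. By \eqref{eq:atom},
\[
\lQ_\mu(D,\psi(\ep))>g(t_k)\ge g(\ep).
\]
This proves $(c)$.

\begin{remark}
The series above uses arbitrarily little mass. So the measures satisfying \eqref{eq:all} are dense in $\cP_T(X)$ for the total variation norm, and one measure can serve countably many triples $(D,\psi,g)$.
\end{remark}

\subsection{Optimality for a prescribed entropy function}\label{sse:XH}

We use the two-sided $\beta$-shifts $\Sigma_\beta\subset\{0,\dots,\lfloor\beta\rfloor\}^\ZZ$, $\beta>1$. They are subshifts that increase with $\beta$, and $\Sigma_\beta$ has topological entropy $\log\beta$; see \cite{Pa} and \cite[\S7.3]{Wa}. For $h>0$, put $Y_h=\bigcap_{\beta>e^h}\Sigma_\beta$. This subshift has entropy $h$. If $h_k\to h$, then every limit of points $x^{(k)}\in Y_{h_k}$ lies in $Y_h$.

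Let $\mathbf e_0,\mathbf e_1,\dots$ be the standard unit vectors of $\ell^\infty$. Define
\[
X_t=\{(t\,\mathbf e_{x_j})_{j\in\ZZ}:x\in Y_{H(t)}\}\quad(0<t\le1),\qquad X_0=\{0\},\qquad X_H=\bigcup_{0\le t\le1}X_t,
\]
with the metric $d(y,z)=\sup_j2^{-|j|}\|y_j-z_j\|_\infty$. To see that $X_H$ is compact, take points of $X_{t_k}$ with $t_k\to t$. If $t=0$ they converge to $0$. If $t>0$ they involve only finitely many of the vectors $\mathbf e_a$, and a subsequence converges to a point of $X_t$. The shift is a homeomorphism of $X_H$, and $t=\|y_0\|_\infty$ is a continuous invariant function.

An ergodic measure $\nu$ is carried by a single $X_t$. This set has diameter at most $t$, and has topological entropy $H(t)$ if $t>0$. So $\Delta_R(\nu)\le t$ for all $R$, and $\Delta_R(\nu)=0$ for $R\ge H(t)$. Since $H$ is decreasing,
\begin{equation}\label{eq:XH}
\Delta_{H(u)}(\nu)\le t\,\mathbf 1_{\{t<u\}}\qquad(0<u\le1).
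\end{equation}
In particular $K_\nu(\ep)\le H(\ep)$, and $(b)$ gives $h^*(\ep)\le H(\ep)$.

For the reverse inequality, note that $\|t\mathbf e_a-s\mathbf e_b\|_\infty\ge t$ whenever $a\ne b$ or $s=0$. So if $\ep+\eta<t\le1$, the points of $X_t$ that are $(\ep+\eta)$-shadowed by a given string of length $n$ share the word $x_0\cdots x_{n-1}$. Hence $h^*(\ep)\ge H(t)$. Letting $t\downarrow\ep$, we get $h^*=H$ on $(0,1)$.

Let $\mu$ be an invariant measure and let $\rho$ be the law of $t$ under $\mu$. By \eqref{eq:nec} and \eqref{eq:XH},
\begin{equation}\label{eq:XH2}
\uQ_\mu(D,\delta)>H(u)\quad\Longrightarrow\quad\|t\,\mathbf 1_{\{t<u\}}\|_{D,\rho}\ge\delta.
\end{equation}
Given a loss function $\psi$, we choose a non-increasing $g<H$ and assume that $\uQ_\mu(D,\psi(\ep))\ge g(\ep)$ for all $\ep<\ep_0$, where $\ep_0$ is small. We show that $\psi$ is then admissible.

\smallskip
\noindent\textbf{Case 1}: $D=W_p$. Take $g(\ep)=H(2\ep)$. With $u=3\ep$, \eqref{eq:XH2} gives $\psi(\ep)^p\le\int_{(0,3\ep)}t^p\,d\rho(t)$. Hence
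\[
\int_0^{\ep_0}\frac{\psi(\ep)^p}{\ep^{p+1}}\,d\ep\le\int_{(0,1]}t^p\int_{t/3}^\infty\frac{d\ep}{\ep^{p+1}}\,d\rho(t)\le\frac{3^p}p.
\]

\noindent\textbf{Case 2}: $D=LP$. Take $g=H\circ\psi^{-1}$ and $t_k=\psi^k(t_0)$. Since $\psi$ is continuous and has no fixed point, $t_k\downarrow0$. For large $k$, the choice $\ep=t_{k+2}$ gives
\[
\uQ_\mu(LP,t_{k+3})\ge H(t_{k+1})>H(t_k).
\]
By \eqref{eq:XH2}, $\|t\,\mathbf 1_{\{t<t_k\}}\|_{LP,\rho}>t_{k+4}$. This means that $\rho\big((t_{k+4},t_k)\big)>t_{k+4}$. No point lies in more than four of these intervals, so $\sum_kt_k<\infty$.

\subsection{Optimality for the shift of Example~\ref{ex:LT}}\label{sse:LT}

The idea is that an ergodic measure of this shift can be nearly optimal only on a bounded range of values of $\log(1/\ep)$.

\begin{lemma}\label{le:LT}
In Example~\ref{ex:LT} we have $h^*(\ep)=\frac12\log(1/\ep)+O(1)$. Moreover, for each $p\ge1$,
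\[
\sup_{\nu\in\cE_T(X)}\ \sum_{k\ge1}\big(e^{2k}\Delta_{k+3}(\nu)\big)^p<\infty.
\]
\end{lemma}

\begin{proof}
Fix an ergodic $\nu$ and an integer $L\ge1$. Write $\Ent$ for Shannon entropy under $\nu$. Consider the random variables
\[
\xi=\lfloor e^{2L}x_0\rfloor,\qquad J=\lfloor\log(1/x_0)\rfloor\in\{0,1,\dots,\infty\},\qquad U=\min\{|J-L|,L\}.
\]
Two points at which $\xi\circ T^j$ agrees for $-l\le j<n+l$ are at $d_n$-distance at most $3e^{-2L}+2^{1-l}$. Since $l$ is arbitrary, the Shannon--McMillan--Breiman theorem gives $K_\nu(3e^{-2L})\le\Ent(\xi)$.

On $\{U=v\}$, either $x_0=1/n$ with $n<e^{L-v+1}$, or $x_0\le e^{-L-v}$. So $\xi$ takes at most $5e^{L-v}$ values on this set. Gibbs' inequality gives
\[
\Ent(U)\le\tfrac12\int U\,d\nu+\log\sum_{v\ge0}e^{-v/2}\le\tfrac12\int U\,d\nu+1.
\]
Therefore
\[
\Ent(\xi)\le\Ent(U)+\Ent(\xi\mid U)\le L+3-\tfrac12\int U\,d\nu.
\]
Let $j_0\in\{0,1,\dots,\infty\}$ be a median of $J$, and put $u(k)=\min\{|j_0-k|,k\}$. Then $U\ge u(L)$ with probability at least $1/2$. So
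\begin{equation}\label{eq:deficit}
K_\nu(3e^{-2L})\le L+3-u(L)/4\qquad\text{for all }L\ge1.
\end{equation}
By $(b)$, this implies $h^*(\ep)\le\frac12\log(1/\ep)+O(1)$. The letters $1,1/2,\dots,1/N$ are more than $N^{-2}$ apart, so $h_{N^{-2}}\ge\log N$. With \eqref{eq:compare}, this gives the matching lower bound.

Given $k\ge1$, put $v=\lfloor u(k)/5\rfloor$ and $L=k+v$. The function $u$ is $1$-Lipschitz, so $u(L)\ge4v$. Then \eqref{eq:deficit} gives $K_\nu(3e^{-2L})\le k+3$, that is,
\[
e^{2k}\Delta_{k+3}(\nu)\le3e^{-2\lfloor u(k)/5\rfloor}.
\]
Since $u$ takes each value at most three times, the lemma follows.
\end{proof}

Let $\mu$ be invariant. Suppose that, for some integer $C$,
\begin{equation}\label{eq:LTassume}
\uQ_\mu(W_p,\psi(\ep))>\tfrac12\log(1/\ep)-C\qquad\text{for all small }\ep.
\end{equation}
This is the case if $\uQ_\mu(W_p,\psi(\ep))\ge h^*(\ep)-1$ for all small $\ep$. By \eqref{eq:nec}, we have $\psi(e^{-2k})^p\le\int\Delta_{k-C}^p\,d\tau_\mu$ for large $k$. Integrating the bound of Lemma~\ref{le:LT} against $\tau_\mu$, we get
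\[
\sum_k\big(e^{2k}\psi(e^{-2k})\big)^p<\infty.
\]
Since $\psi(t)/t\le e^{2k+2}\psi(e^{-2k})$ on $[e^{-2k-2},e^{-2k}]$, the function $\psi$ is $W_p$-admissible. This completes the proof of Theorem~\ref{thm:A}. \qed

\subsection{Proof of Corollary~\ref{cor:add}}

$(a)$ By \eqref{eq:compare}, the hypothesis is equivalent to $h^*(\ep)=m\log(1/\ep)+O(1)$. Let $\psi(t)=t\log^{-a}(1/t)$ and $\delta=\psi(\ep)$. Then
\[
\log(1/\ep)=\log(1/\delta)-a\log\log(1/\delta)+o(1).
\]
So the stated bound is equivalent to $\lQ_\mu(W_p,\psi(\ep))\ge m\log(1/\ep)-O(1)$. For $a>1/p$, apply Theorem~\ref{thm:A}$(c)$ with $g=h^*-1$. For $a=1/p$, the function $\psi$ is not admissible, so \eqref{eq:LTassume} cannot hold in Example~\ref{ex:LT}.

$(b)$ The integral of $H$ is finite if and only if $\sum_jH^{-1}(j)<\infty$, the sum being over large integers $j$.

If it is finite, choose integers $N_j\to\infty$ with $\sum_jN_jH^{-1}(j)<\infty$. List the numbers $H^{-1}(j+i/N_j)$, $0\le i<N_j$, as a decreasing sequence $(t_k)$. Then $\sum_kt_k<\infty$ and $H(t_{k+1})-H(t_k)\to0$. Choose ergodic measures $\nu_k$ with $K_{\nu_k}(t_k)>H(t_k)-1/k$, and choose $\mu$ with $\tau_\mu(\{\nu_k\})\ge2t_k$ for all large $k$. For such $k$ and $t_{k+1}\le\ep\le t_k$, \eqref{eq:atom} and Theorem~\ref{thm:A}$(a)$, $(b)$ give
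\[
H(t_k)-1/k\le\lQ_\mu(LP,\ep)\le H(\ep)\le H(t_{k+1}).
\]
This proves the first assertion.

If the integral is infinite, then $\psi(t)=H^{-1}(H(t)+C)$ is not $LP$-admissible for any $C>0$. Here $H\circ\psi^{-1}=H-C$. By Case~2 of Subsection~\ref{sse:XH}, for every invariant $\mu$ on $X_H$ there are arbitrarily small $\delta=\psi(\ep)$ with $\uQ_\mu(LP,\delta)<H(\ep)-C=H(\delta)-2C$. \qed

\subsection{Two examples}

\begin{example}[The limit in $n$ can fail to exist]\label{ex:nolimit}
Take the one-sided shift on the letters $0,\dots,5$, with $d(x,y)=4^{-\min\{j\ge0:\,x_j\ne y_j\}}$. Then $d_n=1$ between distinct $n$-cylinders and $d_n\le1/4$ inside each of them. Put $r_1=1$ and $n_0=0$. Inductively choose $n_k>n_{k-1}$ with $2^{-n_k}\le r_k/2$, and put $r_{k+1}=4^{-n_k^2-1}$. The weights $w_k=r_k-r_{k+1}$ have sum $1$ and satisfy $w_k\ge2^{-n_k}$. Let $\pi_k$ be uniform on the $2^{n_k}$ binary sequences fixed by $T^{n_k}$. Let $\pi$ be the uniform Bernoulli measure on the letters $2,\dots,5$, and put
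\[
\mu=\tfrac12\pi+\tfrac12\sum_kw_k\pi_k.
\]

For $n=n_k^2$, let $C$ consist of the supports of $\pi_1,\dots,\pi_k$ and one point in the support of $\pi$. Then $\#C=e^{o(n)}$. Both $\int d_n(x,C)\,d\mu$ and $\mu\{d_n(\cdot,C)>1/4\}$ are at most $\frac12(r_{k+1}+1-\frac34\,4^{-n})<\frac12$.

For $n=n_k$, any $2^{n-1}$ cylinders of length $n$ have total measure at most $\frac12(2^{-n-1}+1-w_k/2)\le\frac12$.

By Lemma~\ref{le:Q}, for $D\in\{W_1,LP\}$ we get $\lQ_\mu(D,1/2)=0$ and $\uQ_\mu(D,1/2)\ge\log2$.
\end{example}

\begin{example}[The supremum need not be attained, and breaks are needed]\label{ex:breaks}
Let $A=\{0,2\}$ and $B=\{6,8\}$. Give $\{0,\dots,8\}^\ZZ$ the metric $\frac1{10}\sup_j2^{-|j|}|x_j-y_j|$, and take $\ep=0.15$. Let $Z_\infty$ consist of the fixed points $1^\ZZ$ and $7^\ZZ$, together with the sequences in $(A\cup B)^\ZZ$ that pass between $A$ and $B$ at most once. For $k\ge2$, let $Z_k$ be the subshift of alternating concatenations of words from $0A^{k-1}$ and from $6B^{k-1}$. Its entropy is $(1-1/k)\log2$. The union $X=Z_\infty\cup\bigcup_kZ_k$ is closed.

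An ergodic measure on $Z_\infty$ is carried by $A^\ZZ$, by $B^\ZZ$, or by one of the two fixed points above. So it has $\Delta_0\le0.1$. On the other hand, a $d_n$-ball of radius less than $0.2$ meets at most one $n$-cylinder whose word has letters in both $A$ and $B$.

It follows that an ergodic measure of maximal entropy of $Z_k$ has $K_\nu(\ep)=(1-1/k)\log2$, and that $h^*(\ep)=\log2$ on $X$. But $\lim_{R\uparrow\log2}\Delta_R(\nu)\le0.1$ for every ergodic $\nu$. So $q_\mu(D,\ep)<\log2$ for every invariant $\mu$.

In the system $Z_\infty$ we have $h^*(\ep)=0$. Yet for $n\ge2$, at least $2^n$ strings without breaks are needed to $\ep$-shadow all its points.
\end{example}

\section{Proof of Theorem~\ref{thm:C}}\label{se:C}

\subsection{The formulas}

By Theorem~\ref{thm:A}$(a)$, we have $q_\mu(D,\ep)\le\uQ_\mu(D,\ep)\le q_\mu(D,\ep/2)$. So the mean quantization dimensions are the upper and lower limits of $q_\mu(D,\ep)/\log(1/\ep)$. Fix $s>0$ and substitute $R=s\log(1/\ep)$. By \eqref{eq:inv2}, for small $\ep$,
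\[
\frac{q_\mu(D,\ep)}{\log(1/\ep)}\le s\iff\|\Delta_R\|_{D,\tau_\mu}\le e^{-R/s}\iff\frac R{-\log\|\Delta_R\|_{D,\tau_\mu}}\le s.
\]
As $s$ is arbitrary, the first assertion of $(a)$ follows. In particular,
\begin{equation}\label{eq:beta}
\umdim_Q(\mu,W_p)=\frac p{\beta_\mu(p)},\qquad\text{where}\quad\beta_\mu(p)=\liminf_{R\to\infty}-\frac1R\log\int\Delta_R^p\,d\tau_\mu
\end{equation}
and $p/0=\infty$. For $a>0$, the substitution $\ep=e^{-aR}$ and \eqref{eq:inv1} give
\[
J(a):=\liminf_{R\to\infty}-\frac1R\log\tau_\mu(\Delta_R>e^{-aR})=a\,I_\mu(1/a).
\]
Markov's inequality shows that $\beta_\mu(p)\le pa+J(a)$. Conversely, fix $\gamma>0$ and $k\ge1$. Once $R$ is so large that $\Delta_R\le1$,
\[
\int\Delta_R^p\,d\tau_\mu\le e^{-pk\gamma R}+\sum_{i=1}^ke^{-p(i-1)\gamma R}\,\tau_\mu(\Delta_R>e^{-i\gamma R}).
\]
Hence $\beta_\mu(p)\ge\min\{pk\gamma,\ \inf_a(pa+J(a))-p\gamma\}$. Letting $k\to\infty$ and then $\gamma\to0$, we obtain
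\begin{equation}\label{eq:legendre}
\beta_\mu(p)=\inf_{a>0}\big(pa+J(a)\big)=\inf_{s>0}\frac{p+I_\mu(s)}s.
\end{equation}
This is \eqref{eq:dim}.

\subsection{Maximizing measures}

Formula \eqref{eq:dim} gives
\[
\umdim_Q(\mu,W_1)\le\umdim_Q(\mu,W_p)\le p\,\umdim_Q(\mu,W_1),
\]
which settles the case $m=\infty$.

Let $m<\infty$. Since $K_\nu(\ep)\le h_\ep$, we have $I_\mu(s)=\infty$ for $s>m$. If $m=0$, the supremum in \eqref{eq:dim} is then $0$ and there is nothing more to prove. If $m>0$, this supremum equals $m$ if and only if there are $s_j\le m$ with $s_j\to m$ and $I_\mu(s_j)\to0$. As $I_\mu$ is non-decreasing, this means that $I_\mu$ vanishes on $(0,m)$. This proves $(b)$.

\subsection{Dependence on the exponent}

The shift on $[0,1]^\ZZ$ has metric mean dimension $1$ (see \cite{LT}). So the conditions in $(c)$ are necessary, by \eqref{eq:dim}, \eqref{eq:beta} and \eqref{eq:legendre}. A fixed point realizes $f\equiv0$.

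Let $f$ be non-decreasing with values in $(0,1]$, and suppose that $\beta(p)=p/f(p)$ is concave. For each rational $r>1$, choose an affine function $ap+b$ that dominates $\beta$ on $[1,\infty)$ and agrees with it at $r$. Since $\beta(p)\ge p$ for all $p$, we have $a\ge1$. Since
\[
a+b\ge\beta(1)\ge\beta(r)/r=a+b/r,
\]
we have $b\ge0$. For $1\le p<r$ we get $\beta(p)\le ap+b\le\beta(r)\le(r/p)\beta(p)$. So $\beta$ is the infimum of these countably many affine functions.

Let $(a_k,b_k)_{k\ge1}$ be a list of the pairs $(a,b)$ in which each appears infinitely often. Put $R_k=k\log2$. Let $\nu_k$ be the uniform Bernoulli measure on the alphabet
\[
\{je^{-a_kR_k}:0\le j<2^k\}\subset[0,\ell_k],\qquad\ell_k=e^{(1-a_k)R_k}\le1.
\]
With a normalizing constant $c$, define
\[
\mu=c\sum_{k\ge1}k^{-2}e^{-b_kR_k}\,\nu_k.
\]
The support of $\nu_k$ has entropy $R_k$, so $\Delta_R(\nu_k)=0$ for $R\ge R_k$. We claim that
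\begin{equation}\label{eq:bern}
\tfrac12e^{-a_kR_k}\le\Delta_R(\nu_k)\le3e^{-a_kR}\qquad\text{for }0\le R<R_k.
\end{equation}
An open $d_n$-ball of radius $\frac12e^{-a_kR_k}$ has $\nu_k$-measure at most $e^{-nR_k}$. This gives the lower bound. The interval $[0,\ell_k]$ has an $\ell_ke^{-R}$-dense subset with $\lfloor e^R\rfloor$ points. So $[0,\ell_k]^\ZZ$ is covered by $e^{nR+O(1)}$ open $d_n$-balls of any fixed radius greater than $3\ell_ke^{-R}$. Since $\ell_ke^{-R}\le e^{-a_kR}$, the upper bound follows.

The upper bound in \eqref{eq:bern} gives
\[
\int\Delta_R^p\,d\tau_\mu\le3^pc\sum_{k:\,R_k>R}k^{-2}e^{-(a_kp+b_k)R}\le2\cdot3^pc\,e^{-\beta(p)R},
\]
so $\beta_\mu(p)\ge\beta(p)$. At $R=R_k-1/2$, the lower bound gives
\[
\int\Delta_R^p\,d\tau_\mu\ge2^{-p}c\,k^{-2}e^{-(a_kp+b_k)R_k}.
\]
Letting $k\to\infty$ along the occurrences of a fixed pair $(a,b)$, we get $\beta_\mu(p)\le ap+b$. Hence $\beta_\mu=\beta$, and \eqref{eq:beta} shows that $\umdim_Q(\mu,W_p)=f(p)$ for all $p\ge1$. \qed

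\begin{remark}
Item $(b)$ does not extend to $LP$. Carry out the last construction with $(a_k,b_k)=(1,1/2)$ for all $k$. Then $\umdim_Q(\mu,W_p)=p/(p+1/2)<1$ for every $p$. For large $k$ the weight of $\nu_k$ exceeds $e^{-R_k}$, so \eqref{eq:bern} gives $\|\Delta_{R_k-1/2}\|_{LP,\tau_\mu}\ge\frac12e^{-R_k}$. By $(a)$, $\umdim_Q(\mu,LP)=1$.
\end{remark}

\end{document}
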